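\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
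\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title[Linear sections of the spinor tenfold]{Integral motives and affine pavings of linear sections of the spinor tenfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the integral motive of a linear section of the spinor tenfold to that of the orthogonal section of the dual tenfold. The relation holds in every codimension, over every field, and without smoothness or transversality assumptions. Over an algebraically closed field of characteristic zero we prove that every smooth section of dimension at least~6 is paved by affine spaces. This bound is sharp: a general section of dimension~5 has the motive of~$\P^5$, but has no open subset isomorphic to~$\Af^5$.
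\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X\subset\P(\SS)=\P^{15}$ be the {\sf spinor tenfold} and let $X^\vee\subset\P(\SS^\vee)$ be its projective dual. These are isomorphic varieties of degree~12. A subspace $K\subset\SS^\vee$ of dimension~$k$ determines a pair of {\sf orthogonal linear sections}
\[
X_K=X\cap\P(K^\perp),\qquad X_K^\vee=X^\vee\cap\P(K),
\]
of expected dimensions $10-k$ and $k-6$. Exchanging the roles of $X$ and $X^\vee$ if necessary, we may assume that $k\le 8$.

Kuznetsov \cite[\S4.4]{Ku} proved that, over an algebraically closed field of characteristic zero, the integral Chow motive of a smooth section with $k\le5$ is of Lefschetz type. These sections have full exceptional collections, but that alone does not imply the result: Lin, Zhang and Zhang~\cite{LZZ} recently found fourfolds with full exceptional collections whose integral motives are not of Lefschetz type.

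We strengthen Kuznetsov's theorem in two directions. We remove its hypotheses, and we find the optimal dimension bound above which its conclusion always comes from a decomposition into affine cells.

\subsection{Results}

Let $\bM(Y)$ denote the integral motive of a projective scheme~$Y$. For smooth $Y$ this is the Chow motive; see Section~\ref{ss:motives} for the general case. Let $\bL$ be the Lefschetz motive and set
\[
\bT_k=\bigoplus_{i=0}^{7-k}(\bL^i\oplus\bL^{i+3}),\qquad
\bE_k=\bigoplus_{i=8-k}^{2}\bL^i .
\]
Thus $\bT_8=0$, and $\bE_k=0$ for $k\le5$.

\begin{theorem}\label{thm:motive}
Let $\Bbbk$ be any field and let $K\subset\SS^\vee$ be any subspace of dimension $k\le8$.
\begin{enumerate}
\item There is an isomorphism
\[
\bM(X_K)\oplus\bE_k\cong\bT_k\oplus\big(\bM(X^\vee_K)\otimes\bL^{8-k}\big)\oplus\bE_k .
\]
\item If $\Bbbk$ is algebraically closed, then
\begin{align*}
\bM(X_K)&\cong\bT_k\oplus\big(\bM(X^\vee_K)\otimes\bL^{8-k}\big)&&\text{for $k\le7$},\\
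\bM(X_K)\oplus\bL&\cong\bM(X^\vee_K)\oplus\bL&&\text{for $k=8$}.
\end{align*}
\item If $\Bbbk=\mathbb{C}$, $k=8$ and $K$ is very general, then $\bM(X_K)\not\cong\bM(X^\vee_K)$.
\end{enumerate}
\end{theorem}

Kuznetsov's theorem is the case $X_K^\vee=\varnothing$, in characteristic zero. Theorem~\ref{thm:motive} is an integral motivic counterpart of the homological projective duality between $X$ and~$X^\vee$, see~\cite[\S3.3]{Ku}. Part~(3) shows that the correction term cannot always be cancelled.

\begin{corollary}\label{cor:lefschetz}
Let $\Bbbk$ be algebraically closed. For $k\le7$ the motive $\bM(X_K)$ is of Lefschetz type if and only if $\bM(X^\vee_K)$ is. In characteristic zero, a smooth transverse section of positive dimension has a motive of Lefschetz type if and only if its dimension is at least~$4$.
\end{corollary}

A scheme is {\sf paved} if it has a finite filtration by closed subsets whose successive differences, with the reduced structure, are affine spaces. A paved projective variety has a motive of Lefschetz type and is a compactification of affine space.

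\begin{theorem}\label{thm:paving}
Let $\Bbbk$ be algebraically closed of characteristic zero.
\begin{enumerate}
\item Every smooth transverse linear section of $X$ of dimension at least~$6$ is paved.
\item A general linear section of dimension~$5$ has no open subset isomorphic to~$\Af^5$, and so is not paved. There is, however, a smooth section of dimension~$5$ which is paved.
\end{enumerate}
\end{theorem}

The six-dimensional sections have three moduli~\cite{LM}, so we obtain a three-dimensional family of compactifications of $\Af^6$ with Picard number one. We do not determine exactly which special fivefolds are paved. A necessary condition is given in Lemma~\ref{lem:one-point}.

\subsection{Earlier work}

The formula of Theorem~\ref{thm:motive}(2) for smooth sections with $k=6$ is stated in \cite[\S4.4]{Ku}, together with a suggested approach. For $k=8$, smooth transverse sections are derived equivalent K3 surfaces. Their rational motives are isomorphic by Huybrechts~\cite{Hu}. For general $K$, the difference of their classes in the Grothendieck ring of varieties is annihilated by a power of~$[\Af^1]$, by Ito, Miura, Okawa and Ueda~\cite{IMOU} and Hassett and Lai~\cite{HL}. Our proof compares the two projections of an incidence variety. This is a familiar device, used in~\cite{IMOU} for classes of varieties and in~\cite{Ji} for Chow groups and motives.

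Some special sections of codimension at most~3 are known to be equivariant compactifications of vector groups, see~\cite{FH} and~\cite[\S4]{LM}. A torus action gives a paving whenever its fixed locus is paved~\cite{BB}. But a general section of codimension~4 has a finite automorphism group~\cite{DM}, so another method is needed. We project from a singular quadric on the section. The quadrics we use reflect the sixteen nodes of the Kummer surface studied by Liu and Manivel~\cite{LM}. The proof of Theorem~\ref{thm:paving}(2) adapts an idea from Mather's work on generic projections~\cite{Ma}. For compactifications of $\Af^4$ by Mukai varieties of genus~10, see~\cite{PZ}.

\subsection{Structure of the paper}

Section~\ref{s:prelim} fixes coordinates and collects the facts we use. In Section~\ref{s:motives} we prove Theorem~\ref{thm:motive} and its corollary. The two parts of Theorem~\ref{thm:paving} are proved in Sections~\ref{s:codim4} and~\ref{s:codim5}.

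\subsection{Conventions}

The group $\Spin(10)$ is split. The field $\Bbbk$ is arbitrary in Sections~\ref{ss:coordinates}, \ref{ss:motives} and~\ref{s:motives}, unless stated otherwise. Elsewhere it is algebraically closed of characteristic zero. A {\sf smooth section} is a smooth linear section of the expected dimension. An {\sf affine bundle} is a torsor under a vector bundle. A nonzero element of $\SS^\vee$ is {\sf pure} if it represents a point of~$X^\vee$.

\section{Preliminaries}\label{s:prelim}

\subsection{Spinor coordinates}\label{ss:coordinates}

Let $V$ be a vector space with basis $e_1,\dots,e_5$. For $\xi\in\wedge^2V$ let $\xi^{[2]}\in V^\vee$ be the vector of its Pfaffians of size four, with signs given by
\[
\xi^{[2]}(c)\,e_1\wedge\dots\wedge e_5=-\tfrac12\,c\wedge\xi\wedge\xi .
\]
This formula has integer coefficients. Define $\eta^{[2]}\in V$ for $\eta\in\wedge^2V^\vee$ in the same way. The standard model of the spinor varieties is
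\begin{align*}
\SS&=\Bbbk\oplus\wedge^2V\oplus V^\vee,& X&=\{(s,\xi,\theta):s\theta=\xi^{[2]},\ \theta\con\xi=0\},\\
\SS^\vee&=\Bbbk\oplus\wedge^2V^\vee\oplus V,& X^\vee&=\{(a,\eta,c):ac=\eta^{[2]},\ c\con\eta=0\},
\end{align*}
where $(a,\eta,c)$ is the linear form $as+\eta(\xi)+\theta(c)$. In particular, $(a,\eta,0)$ is pure if and only if $\eta$ has rank at most~2.

The chart $s=1$ of $X$ is the affine space $\wedge^2V$, and its translations extend to elements of~$\Spin(10)$. The same holds for the chart $a=1$ of $X^\vee$. The variety $X$ is also preserved by $\SL(V)$ and by the {\sf scaling} action of $\Gm$, which has weights $0,1,2$ on $s,\xi,\theta$.

We put $t=\xi_{54}$ and
\[
x=(\xi_{14},\xi_{24},\xi_{34}),\quad y=(\xi_{15},\xi_{25},\xi_{35}),\quad u=(\xi_{23},\xi_{31},\xi_{12}),\quad \theta=(w_1,w_2,w_3,\beta,-\alpha).
\]
In terms of scalar and vector products the equations of $X$ become
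\begin{equation}\label{eq:X}
\begin{gathered}
sw=tu+x\times y,\qquad u\times w=\beta x-\alpha y,\\
s\alpha=u\cdot x,\qquad s\beta=u\cdot y,\qquad t\alpha=w\cdot x,\qquad t\beta=w\cdot y.
\end{gathered}
\end{equation}
They are preserved by three groups. The group $\SL_3$ acts on $x,y$, and dually on $u,w$. The group $\SL_2'$ acts simultaneously on the pairs $(s,t)$ and $(u,w)$. The group $\SL_2''$ acts simultaneously on $(x,y)$ and $(\alpha,\beta)$.

Let $S^-=\langle s,t,x_1,x_2,y_1,y_2,u_3,w_3\rangle\subset\SS^\vee$. The common zero locus of these forms on $X$ is the six-dimensional quadric
\[
Q=\{u_1w_2-u_2w_1=\beta x_3-\alpha y_3\}.
\]
They define a projection from $X\setminus Q$ to the six-dimensional quadric
\[
Q'=\{sw_3=tu_3+x_1y_2-x_2y_1\}.
\]

\begin{lemma}[{cf.~\cite[\S5.3]{Ku}}]\label{lem:projection}
The projection $X\setminus Q\to Q'$ is a vector bundle of rank~$4$. Its fibers are, up to a twist, the maximal isotropic subspaces of one family for the equation of~$Q$.
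\end{lemma}

\begin{proof}
Over the chart $s=1$ of $Q'$, the equations~\eqref{eq:X} express $w_1,w_2,\alpha,\beta$ linearly through the free coordinates $u_1,u_2,x_3,y_3$. The resulting subspaces satisfy the equation of~$Q$. The subgroup $\Spin(8)$ that preserves the two sets of eight coordinates is transitive on $Q'$, and the lemma follows.
\end{proof}

\subsection{Smooth sections and quadrics}\label{ss:quadrics}

We use the following results of~\cite{Ku}.

\smallskip\noindent
(K1) \cite[\S3.3]{Ku} The section $X_K$ is smooth if and only if $X^\vee_K$ is. For $k\le5$ this means that $K$ contains no pure element.

\smallskip\noindent
(K2) \cite[\S\S3.2, 4.1--4.3, 5.4]{Ku} The 4-spaces in $X$ form one orbit of $\Spin(10)$, and so do the six-dimensional quadrics. The latter are parameterized by an eight-dimensional quadric~$\mathrm Q$, and their linear spans are the fibers of a rank~8 bundle~$\cS$. The dual bundle $\cS^\vee$ has a nondegenerate quadratic form with values in $\cO_{\mathrm Q}(1)$, dual to the equations of the quadrics. A non-pure form $\kappa$ vanishes on a unique quadric $\gamma(\kappa)\in\mathrm Q$. If this quadric is~$Q$, then $Q'\cap\{\kappa=0\}$ is smooth. If $K$ has no pure elements, then $\gamma\colon\P(K)\to\mathrm Q$ is a morphism and $\gamma^*\cO(1)\cong\cO(2)$.

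\smallskip
Suppose that $K$ has no pure elements, $\kappa\in K$, and $\gamma(\kappa)=Q$. The pure elements of $S^-$ form a quadric hypersurface, so $K\cap S^-=\langle\kappa\rangle$. Hence $K/\kappa$ embeds in $\SS^\vee/S^-$, which is the fiber of $\cS^\vee$. By homogeneity, $K/\kappa$ inherits a quadratic form for every $\kappa\in\P(K)$.

\smallskip\noindent
(K3) \cite[\S\S6.2, 6.3, 7.3]{Ku} Let $X_K$ be smooth with $k=3$. For a two-dimensional subspace $K_2\subset K$, the condition that $K_2/\kappa$ be isotropic does not depend on $\kappa\in\P(K_2)$. Unless $X_K$ contains a 4-space, this condition defines a conic in the plane $\Gr(2,K)$.

\subsection{Motives}\label{ss:motives}

Let $\DM(Y)$ be the category of modules over the integral motivic cohomology spectrum of Spitzweck~\cite{Sp}, with its six operations (see also~\cite{CD}). Over a field of characteristic zero this is Voevodsky's category. Put $\bL=\one(1)[2]$. For a quasiprojective scheme $g\colon Y\to\Spec\Bbbk$ put
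\[
\bM^c(Y)=g_*g^!\one=\underline{\Hom}(g_!\one,\one).
\]
We write $\bM(Y)$ for $\bM^c(Y)$ if $Y$ is projective. A motive is {\sf of Lefschetz type} if it is a finite sum of powers of~$\bL$. We use the following standard properties.
\begin{itemize}
\item Integral Chow motives form a full subcategory of $\DM(\Bbbk)$.
\item A closed subscheme $Z\subset Y$ gives a triangle $\bM^c(Z)\to\bM^c(Y)\to\bM^c(Y\setminus Z)$. An affine bundle of rank $r$ over $Y$ has motive $\bM^c(Y)\otimes\bL^r$.
\item For a smooth morphism $\pi$ of relative dimension $r$, the left adjoint $\pi_\sharp$ of $\pi^*$ commutes with base change, and $\pi_\sharp\one\cong\pi_!\bL^r$.
\item A morphism in $\DM(Y)$ is invertible if its pullbacks to all scheme-theoretic points of $Y$ are invertible \cite[Proposition~B.3]{BH}.
\item For all $i$ we have
\begin{equation}\label{eq:hom}
\Hom(\bL^i,\bM^c(Y))=\CH_i(Y),\qquad\Hom(\bL^i,\bM^c(Y)[1])=0 .
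\end{equation}
\end{itemize}
The Bruhat decomposition gives $\bM(X)\cong\bT_0$.

\subsection{Pavings}

If a closed subset and its complement are paved, then so is the whole scheme. An affine bundle over an affine space is trivial by the Quillen--Suslin theorem, so an affine bundle over a paved scheme is paved. All quadrics are paved. So is the complement of a plane in a smooth five-dimensional quadric, since it is a union of Schubert cells.

\begin{lemma}\label{lem:degeneration}
Let $\nu$ be a one-parameter group of linear automorphisms of $X$, and let $K_0=\lim_{\tau\to0}\nu(\tau)K$. If $X_{K_0}$ is smooth and its $\nu$-fixed locus is paved, then $X_K$ is paved.
\end{lemma}

\begin{proof}
The sections $X_{\nu(\tau)K}$ and $X_{K_0}$ form a smooth projective $\Gm$-equivariant family $\tau\colon\cX\to\Af^1$. Every point of $\cX$ has a limit in $X_{K_0}$. By~\cite{BB}, the variety $\cX$ has a closed filtration whose pieces are the attracting sets of the fixed components. Refine it using a paving of the fixed locus. Over a cell $F$, which is affine, the attracting set is equivariantly isomorphic to the positive part of the normal bundle. The function $\tau$ has weight one, so it is linear on the fibers. It is nonzero on every fiber because $\tau$ is a smooth morphism. Hence $\tau=1$ defines an affine bundle over~$F$.
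\end{proof}

\section{Motives of orthogonal linear sections}\label{s:motives}

\subsection{Complements of hyperplane sections}

Let $h\in\CH^1(X)$ be the hyperplane class. Let $\sigma\in\CH^3(X)$ be the class of the closure of the preimage of a 3-space in~$Q'$. The Chow groups of $X$ do not depend on the base field, and $\Spin(10)$ acts trivially on them.

\begin{lemma}\label{lem:fibres}
Let $F$ be a field extension of $\Bbbk$ and let $0\ne\kappa\in\SS^\vee\otimes F$. Let $\pi\colon X_F\setminus\{\kappa=0\}\to\Spec F$ be the structure map. If $\kappa$ is pure, then $\pi_\sharp\one\to\one$ is an isomorphism. Otherwise $(1,\sigma)\colon\pi_\sharp\one\to\one\oplus\bL^3$ is an isomorphism.
\end{lemma}

\begin{proof}
We use the classical normal form of a spinor, cf.~\cite{Ig}. The Weyl group permutes the sixteen coordinates transitively up to sign, so we may assume that $\kappa=(1,\eta,c)$. A translation of $X^\vee$ makes $\eta=0$. Using $\SL(V)$, we then reduce to $\kappa=s$ or $\kappa=s+w_3$.

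In the first case $\kappa$ is pure and the complement is $\Af^{10}$. In the second case, by Lemma~\ref{lem:projection}, the complement is a vector bundle over $Q'\setminus Q''$, where $Q''$ is a smooth split hyperplane section of~$Q'$. Therefore $\pi_\sharp\one$ is the fiber of the Gysin map $\bM(Q')\to\bM(Q'')\otimes\bL$ between motives of Lefschetz type. The corresponding map $\CH^{\bullet-1}(Q'')\to\CH^\bullet(Q')$ is injective. Its cokernel is freely generated by $1$ and the class of a 3-space. This proves the claim.
\end{proof}

\subsection{Two triangles}

Assume that $1\le k\le8$ and put $N=\bM^c(X\setminus X_K)$. Localization gives a triangle
\begin{equation}\label{eq:A}
\bM(X_K)\longrightarrow\bM(X)\longrightarrow N .
\end{equation}
There is a second triangle with the same last term.

\begin{proposition}\label{prop:triangle}
There is a triangle
\begin{equation}\label{eq:B}
\bM(X^\vee_K)\otimes\bL^{8-k}\longrightarrow\bM(\P(K))\otimes(\bL^{8-k}\oplus\bL^{11-k})\longrightarrow N .
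\end{equation}
The first component of the first map is the pushforward. The middle term is $\bigoplus_{j=0}^{k-1}(\bL^{7-j}\oplus\bL^{10-j})$, and on these summands the second map is given, up to signs, by the classes $\sigma h^j$ and~$h^j$.
\end{proposition}

\begin{proof}
Let $W=\{(p,\kappa)\in X\times\P(K):\kappa(p)\ne0\}$. This is an affine bundle of rank $k-1$ over $X\setminus X_K$, so $\bM^c(W)\cong N\otimes\bL^{k-1}$. The other projection $\pi\colon W\to\P(K)$ is smooth of relative dimension~10.

Let $i$ and $j$ be the embeddings of $X^\vee_K$ and of its complement in $\P(K)$. Let $G$ be the fiber of $\pi_\sharp\one\to\one$ in $\DM(\P(K))$. The class $\sigma$ defines a map $G\to\bL^3$. By Lemma~\ref{lem:fibres}, applied at all points of $\P(K)$, we have $i^*G=0$, and $j^*G\to j^*\bL^3$ is an isomorphism. By localization, $G\to\bL^3$ is therefore the counit $j_!j^*\bL^3\to\bL^3$, whose cone is $i_*\bL^3$. This gives a triangle
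\[
\pi_!\bL^{10}\cong\pi_\sharp\one\xrightarrow{\ (\sigma,1)\ }\bL^3\oplus\one\longrightarrow i_*\bL^3 .
\]
Push it forward to $\Spec\Bbbk$, dualize, and tensor with $\bL^{11-k}$. The result is~\eqref{eq:B}.

On Chow groups the second map of~\eqref{eq:B} is $(z,z')\mapsto\sigma\cdot\pi^*z+\pi^*z'$. The line bundle $\cO(1,1)$ is trivial on $W$, so the hyperplane class of $\P(K)$ pulls back to~$-h$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:basis}
The classes $h^j$ for $0\le j\le7$ and $\sigma h^j$ for $0\le j\le4$ form a basis of $\bigoplus_{r\le7}\CH^r(X)$.
\end{corollary}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Take $k=8$ and $K$ general. Then $\CH^r(X)=\CH^r(X\setminus X_K)$ for $r\le7$. By~\eqref{eq:hom} the second map of~\eqref{eq:B} is surjective on Chow groups, so the given classes generate. The group is free of rank~13, and there are 13 classes.
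\end{proof}

\subsection{Cancellation}

\begin{lemma}\label{lem:schanuel}
Let $A\to D\oplus F\to N$ and $B\to D\oplus F'\to N$ be triangles in which the two maps $D\to N$ coincide. Assume that $F$ and $F'$ are of Lefschetz type and that $\Hom(\bL^i,A[1])=\Hom(\bL^i,B[1])=0$ for all~$i$. Then $A\oplus F'\cong B\oplus F$.
\end{lemma}

\begin{proof}
This is Schanuel's argument. Let $\bar N$ be the cone of $D\to N$. Then $A$ and $B$ are the fibers of $F\to\bar N$ and $F'\to\bar N$. The fiber $C$ of $F\oplus F'\to\bar N$ fits into triangles $A\to C\to F'$ and $B\to C\to F$. Both split.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $A\oplus\bL^i\cong B\oplus\bL^i$ and $\bL^i$ is a direct summand of $B$, then $A\cong B$.
\end{lemma}

\begin{proof}
Write $B=B'\oplus\bL^i$. Then $A$ is the cokernel of a split monomorphism
\[
(b,n_1,n_2)\colon\bL^i\to B'\oplus\bL^i\oplus\bL^i,\qquad n_1,n_2\in\ZZ .
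\]
Using $\GL_2(\ZZ)$ we make $n_2=0$. Now there is $\phi\colon B\to\bL^i$ with $\phi\circ(b,n_1)=1$. The shear of $B\oplus\bL^i$ defined by $\phi$ changes the monomorphism to $(b,n_1,1)$, whose cokernel is~$B$.
\end{proof}

\begin{lemma}\label{lem:twelve}
Let $\Bbbk$ be algebraically closed and let $d=k-6\ge0$. Let $m$ be the greatest common divisor of the degrees of the $d$-dimensional subvarieties of $X_K^\vee$. Then $m$ divides~$12$. If $m=12$, then $\bL^d$ is a direct summand of $\bM(X^\vee_K)$.
\end{lemma}

\begin{proof}
The refined intersection of $X^\vee$ with $\P(K)$ is a $d$-cycle of degree~12 on $X_K^\vee$. Hence $m$ divides~12.

Suppose that $m=12$. Each component of $X^\vee_K$ has dimension at least~$d$. Cutting it by general hyperplanes, we see that its degree is divisible by~12. By the refined B\'ezout inequality \cite[\S12.3]{Fu}, the degrees of the reduced components of any linear section of $X^\vee$ add up to at most~12. So $Y=(X^\vee_K)_{\mathrm{red}}$ is irreducible of degree~12.

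Let $K_1$ be spanned by $K$ and a pure element outside~$K$. The same inequality shows that $Y$ is not a component of $X^\vee_{K_1}$. A component containing $Y$ therefore has dimension $\dim Y+1$ and degree at least~12, and so it is the only component. Repeating this step until we reach $\SS^\vee$, we obtain $\dim Y+16-k=10$. Thus $\dim Y=d$.

The fundamental class gives a map $\bL^d\to\bM(Y)$. It is split by restriction to the smooth locus, followed by the Gysin map to a point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:motive}}

The case $k=0$ is the Bruhat decomposition, so let $k\ge1$. Write $B=\bM(X^\vee_K)\otimes\bL^{8-k}$.

(1) The middle term of~\eqref{eq:B} is $D\oplus\bE_k$, where $D$ is the sum of its summands $\bL^i$ with $i\ge3$. By Proposition~\ref{prop:triangle} and Corollary~\ref{cor:basis}, the map $D\to N$ is given by the restrictions of part of a basis of $\CH^\bullet(X)$. Completing this basis, we obtain a decomposition
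\[
\bM(X)\cong D\oplus\bT_k\oplus\bE_k
\]
for which the maps $D\to N$ in~\eqref{eq:A} and~\eqref{eq:B} coincide. By~\eqref{eq:hom}, Lemma~\ref{lem:schanuel} applies and gives $\bM(X_K)\oplus\bE_k\cong B\oplus\bT_k\oplus\bE_k$.

(2) Let $k\ge6$ and consider the summand $\bL^2$ of $\bE_k$. The triangle~\eqref{eq:B} shows that $\CH_2(X\setminus X_K)\cong\ZZ/m$, with $m$ as in Lemma~\ref{lem:twelve}. The motive $\bL^2$ occurs once in each of the middle terms of~\eqref{eq:A} and~\eqref{eq:B}, and both maps $\bL^2\to N$ generate this group.

If $m\ne12$, the only units of $\ZZ/m$ are $\pm1$. The two maps then agree up to sign, and we may include $\bL^2$ in $D$ in the proof of~(1). If $m=12$, then $\bL^2$ is a summand of $B$ by Lemma~\ref{lem:twelve}, and Lemma~\ref{lem:cancel} cancels it. In both cases we have removed $\bL^2$ from~$\bE_k$.

Since $X^\vee_K$ has a point, $\bL^{8-k}$ is a summand of~$B$. For $k=7,8$, Lemma~\ref{lem:cancel} removes it from $\bE_k$ as well. Nothing remains of $\bE_k$ for $k\le7$, and only $\bL$ remains for $k=8$.

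(3) Both sections are very general K3 surfaces of degree~12. Their N\'eron--Severi groups are generated by classes of square~12. Their transcendental lattices have signature $(2,19)$, discriminant of absolute value~12, and only scalar rational Hodge endomorphisms.

An isomorphism of motives would give an isomorphism of the integral Hodge structures on~$H^2$. It would be an isometry on the N\'eron--Severi groups. On the transcendental lattices it would multiply the form by a rational number $\lambda$, and comparing discriminants gives $\lambda^{21}=1$. So it would be a Hodge isometry, and the surfaces would be isomorphic by the Torelli theorem. But $X^\vee_K$ is the moduli space of stable sheaves on $X_K$ with Mukai vector $(2,h,3)$ \cite[Example~1.3]{Mu}. In Picard rank one this surface is not isomorphic to $X_K$ by~\cite{HLOY}; see also~\cite{IMOU}.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:lefschetz}]
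A direct summand of a motive of Lefschetz type is of Lefschetz type, which gives the first assertion. Now let $X_K$ be smooth, in characteristic zero. By~(K1), the scheme $X_K^\vee$ is empty for $k\le5$, consists of twelve points for $k=6$, and is a curve of genus~7 for $k=7$. Smooth sections of dimension 2 and~1 are K3 surfaces and curves of genus~7, whose motives are not of Lefschetz type.
\end{proof}

\section{Linear sections of codimension at most 4}\label{s:codim4}

Throughout this section $X_K$ is smooth and $1\le k\le4$. Following~\cite{Ku}, we call a three-dimensional subspace $K_3\subset K$ {\sf very special} if $X_{K_3}$ contains a 4-space. This holds, for instance, if the forms in $K_3$ do not involve $\theta$, since they then vanish on the 4-space $\{s=\xi=0\}$.

\subsection{Sections with a very special subspace}

\begin{proposition}\label{prop:very-special}
If $K$ contains a very special subspace $K_3$, then $X_K$ is paved.
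\end{proposition}

\begin{proof}
By (K2) we may assume that the forms in $K_3$ do not involve~$\theta$. Since none of them is pure, $K_3$ projects isomorphically onto a net of skew forms of constant rank~4. After a translation, $K_3\subset\wedge^2V^\vee$.

Such a net defines a smooth quintic del Pezzo threefold and is unique up to $\GL(V)$. We use its $\SL_2$-model~\cite{MU}. Thus $V=\Sym^4\Bbbk^2$ is the space of binary quartics, $K_3\cong\Sym^2\Bbbk^2$, and the annihilator $\Lambda\subset\wedge^2V$ of $K_3$ is $\Sym^6\Bbbk^2$. The kernel of $\eta\in K_3\setminus0$ is spanned by $\eta^{[2]}$. By equivariance, $\eta\mapsto\eta^{[2]}$ is a multiple of the squaring map. So a quartic lies in the kernel of a nonzero element of $K_3$ if and only if it is a square.

Let $\nu$ be the product of a nontrivial cocharacter of $\SL_2$ with any power of the scaling action. Its eigenspaces in $K_3^\perp=\Bbbk\oplus\Lambda\oplus V^\vee$ have dimension at most~3. Consider a smooth $\nu$-invariant section contained in $X_{K_3}$. Its fixed locus is smooth and is cut out by quadrics in linear spaces of dimension at most~2. It therefore consists of points, lines, conics and planes, and is paved. By Lemma~\ref{lem:degeneration} it suffices to find such a $\nu$ for which the limit of $X_K$ is smooth. For $k=3$ any $\nu$ will do.

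Let $K=K_3\oplus\langle\varphi\rangle$ with $\varphi=(a,\eta,c)$. We have $c\ne0$, because every $\P^3$ of skew forms contains a form of rank~2. We regard $\eta$, modulo $K_3$, as a linear form on $\Lambda$. Put
\[
\Lambda_c=\Lambda\cap(c\wedge V),\qquad q_c(\xi)=\xi^{[2]}(c).
\]
If $c$ is not a square, then $\Lambda_c$ is a line.

The radical of $q_c|_\Lambda$ is $\Lambda_c$. Indeed, $q_c$ is the pullback of the Pfaffian on $\wedge^2(V/c)$. If $\xi\in\Lambda$ lies in the radical, its polar form $\eta'$ belongs to $K_3$. If $\eta'\ne0$, then $\eta'$ has rank~4, and so does the image of $\xi$ in $\wedge^2(V/c)$. This gives $\eta'(\xi)=2q_c(\xi)\ne0$, contrary to $\xi\in\Lambda$. Hence $\eta'=0$ and $\xi\in c\wedge V$.

Translations by $\Lambda$ preserve $K_3$ and $c$. By the previous paragraph they allow us to add to $\eta$ any form vanishing on $\Lambda_c$. If $\eta|_{\Lambda_c}\ne0$, a further translation by an element of $\Lambda_c$ makes $a=0$. We can thus bring $\varphi$ to one of two forms:
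\begin{itemize}
\item[(I)] $\varphi=(0,\eta,c)$, where $\eta|_{\Lambda_c}\ne0$;
\item[(II)] $\varphi=(a,0,c)$, where $a\ne0$ and $c$ is not a square.
\end{itemize}
The conditions in (II) are forced by smoothness. Otherwise $ac=\eta'^{[2]}$ for some $\eta'\in K_3$, and $(a,\eta',c)$ is pure.

Conversely, every $\varphi$ of type (I) or (II) defines a smooth section. Suppose that $\varphi+\eta'$ is pure for some $\eta'\in K_3$. In case~(I), the form $\eta+\eta'$ vanishes on $c\wedge V\supset\Lambda_c$, a contradiction. In case~(II), $c\con\eta'=0$ gives $\eta'=0$, and then $ac=0$, a contradiction.

Next we choose a nontrivial cocharacter $\mu$ of $\SL_2$. By the initial term of a vector we mean its component of lowest weight. If $c$ is a square, it has at most two distinct roots, and we choose $\mu$ so that $c=c_0$ is a weight vector. Otherwise $c$ has a simple root, and we choose $\mu$ so that its initial term is $c_0=z_0^3z_1$ in suitable coordinates. This $c_0$ is not a square.

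In case~(I) we arrange that the initial term $\eta_0$ of $\eta$ is nonzero on $\Lambda_{c_0}$. If $c=c_0$, we make $\eta$ vanish on a $\mu$-invariant complement of $\Lambda_c$. If $c\ne c_0$, the line $\Lambda_c$ degenerates under $\mu$ to the weight line $\Lambda_{c_0}$. The weight covector dual to the latter is then nonzero on $\Lambda_c$, and we make $\eta$ a multiple of it.

So in both cases the initial terms of the two components of $\varphi$ add up to a form $\varphi_0$ of the same type. The scaling weights of the two components differ by 1 or~2. Multiplying $\mu^2$ by a power of the scaling action, we obtain $\nu$ for which the two initial terms have equal weights. The limit of $K$ is then $K_3\oplus\langle\varphi_0\rangle$, which defines a smooth section.
\end{proof}

From now on we assume that \emph{$K$ contains no very special subspace}.

\subsection{Codimension at most 3}

\begin{proposition}\label{prop:codim3}
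If $k\le3$, then $X_K$ is paved.
\end{proposition}

\begin{proof}
There is $\kappa\in\P(K)$ such that $K/\kappa$ contains at most one isotropic line. For $k\le2$ this is clear. For $k=3$ it follows from~(K3), since every plane conic meets some line in exactly one point. We may assume that $\gamma(\kappa)=Q$.

The closed subset $X_K\cap Q$ is a quadric, hence paved. Its complement maps to the smooth quadric $Q''=Q'\cap\{\kappa=0\}$. On the fibers of the bundle of Lemma~\ref{lem:projection} it is given by affine-linear equations, whose linear parts are the restrictions of the elements of $K/\kappa$.

An element of $\SS^\vee/S^-$ that vanishes on a maximal isotropic subspace is isotropic. So if $K/\kappa$ has no isotropic line, $X_K\setminus Q$ is an affine bundle over~$Q''$.

Otherwise let $\varphi\in K$ represent the isotropic line. By triality, its linear part vanishes exactly on the fibers over a 3-space in~$Q'$. This 3-space meets $Q''$ in a plane~$\Pi$. Over $Q''\setminus\Pi$ we again have an affine bundle. Over $\Pi$ the equation $\varphi=0$ is a linear equation on the base, and the remaining equation, if there is one, has nowhere vanishing linear part. So we have an affine bundle over a linear subspace of $\Pi$, or the empty set. All these pieces are paved.
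\end{proof}

\subsection{Codimension 4}

We first deal with a degenerate position of $K$.

\begin{lemma}\label{lem:line}
Let $k=4$. Suppose that the forms in $K$ do not involve $\alpha,\beta$, and that those in a two-dimensional subspace $K_2\subset K$ involve only $s,t,x,y$. Then $X_K$ is paved.
\end{lemma}

\begin{proof}
The $(x,y)$-parts of the elements of $K_2$ form a pencil of $2\times3$ matrices. So do the $(u,w)$-parts of the elements of $K/K_2$. In both pencils every nonzero element gives a matrix of rank~2. Indeed, an element of $K_2$ of smaller rank can be moved into $\langle s,t,x_1\rangle$, and so is pure. An element of $K/K_2$ of smaller rank can be made independent of $w$ by $\SL_2'$, and then it spans a very special subspace together with~$K_2$.

We now stratify $X_K$ using~\eqref{eq:X}.

On $s=1$ the variety $X$ has coordinates $t,x,y,u$. The two equations in $K_2$ cut out an affine space $\Af^5$ in the coordinates $t,x,y$. The other two are affine-linear in $u$, with independent linear parts for each~$t$. The stratum is therefore an affine bundle over $\Af^5$. The stratum $s=0$, $t=1$ is treated in the same way, with coordinates $x,y,w$.

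Let $s=t=0$ and $(x,y)\ne0$. Then $(x,y)=(\lambda_1e,\lambda_2e)$ for some nonzero vector $e\in\Bbbk^3$. The equations in $K_2$ determine $[e]$ from $(\lambda_1:\lambda_2)\in\P^1$. The vectors $u,w$ are orthogonal to $e$, and satisfy two affine-linear equations with independent linear parts. Finally, $u\times w=\beta x-\alpha y$ is one affine-linear equation on $(\alpha,\beta)$. The stratum is a tower of affine bundles over~$\P^1$.

Let $s=t=0$, $x=y=0$ and $(u,w)\ne0$. Then $u\times w=0$, and the equations from $K/K_2$ cut out a copy of $\P^1$ in the same way. The coordinates $\alpha,\beta$ are free, so the stratum is a vector bundle over $\P^1$.

What remains is the line with coordinates $(\alpha:\beta)$.
\end{proof}

The next lemma gives a normal form for $K$.

\begin{lemma}\label{lem:normal-form}
Let $k=4$. Up to an automorphism of $X$, the space $K$ has a basis
\begin{equation}\label{eq:normal-form}
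\kappa,\qquad x_3-f,\qquad y_3-g,\qquad u_2-w_1-l,
\end{equation}
where $\kappa,f,g,l\in S^-$, the forms $\kappa$ and $f$ do not involve $w_3$, and $g$ does involve~$w_3$.
\end{lemma}

\begin{proof}
The spaces $K/\kappa$ are the fibers of the bundle $T_{\P^3}(-1)$ on $\P(K)=\P^3$. By~(K2) this bundle has a quadratic form with values in $\cO(2)$. Equivalently, we have a symmetric map $T_{\P^3}(-2)\to\Omega_{\P^3}(2)$. The Chern classes $c_1,c_2,c_3$ of $\Omega_{\P^3}(2)$ are $2,2,0$. By~\cite{HT}, the locus where the corank is at least~2 supports a zero-cycle of degree $4(c_1c_2-c_3)=16$. Hence it is nonempty.

Choose $\kappa$ in this locus and assume that $\gamma(\kappa)=Q$. The radical of $K/\kappa$ contains a two-dimensional subspace. The group $\Spin(8)$ is transitive on two-dimensional isotropic subspaces of $\SS^\vee/S^-$, so we may take this subspace to be $\langle x_3,y_3\rangle$. Then $K/\kappa$ lies in its orthogonal $\langle x_3,y_3,u_1,u_2,w_1,w_2\rangle$. Thus $K$ has a basis $\kappa$, $x_3-f$, $y_3-g$, $r-l$ with $\kappa,f,g,l\in S^-$ and $0\ne r\in\langle u_1,u_2,w_1,w_2\rangle$.

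Using $\SL_2'$ we remove $w_3$ from $\kappa$. Using $\SL_2''$ we then remove $w_3$ from $f$. If $g$ did not involve $w_3$, the first three forms would span a very special subspace.

View $r$ as a $2\times2$ matrix. If it had rank one, then after applying $\SL_2'$ the only coordinate of $\theta$ occurring in $K$ would be $w_3$. This would again give a very special subspace. So $r$ has rank two. By rescaling and using the subgroup $\SL_2\subset\SL_3$ that acts on the first two indices, we make $r=u_2-w_1$.
\end{proof}

\begin{proposition}\label{prop:codim4}
If $k=4$, then $X_K$ is paved.
\end{proposition}

\begin{proof}
We use the basis~\eqref{eq:normal-form}. Put $C=\langle e_1,e_3\rangle$ and $V'=\langle e_2,e_4,e_5\rangle$, and write
\[
\xi=e_1\wedge\ba+e_3\wedge\bb+u_2\,e_3\wedge e_1+\xi',\qquad \ba,\bb\in V',\quad\xi'\in\wedge^2V'.
\]
The coordinates of $\ba$ are $(u_3,x_1,y_1)$, those of $\bb$ are $(-u_1,x_3,y_3)$, and those of $\xi'$ are $t,x_2,y_2$. The forms $\kappa$ and $f$ depend only on $s,\xi',\ba$. Let $\bar\kappa,\bar f\in V'^\vee$ be their parts depending on~$\ba$. We have $\bar\kappa\ne0$, since otherwise $\kappa$ would be pure. Let $\varepsilon\in V'^\vee$ be the coefficient of $e_4$, so that $x_1=\varepsilon(\ba)$ and $x_3=\varepsilon(\bb)$.

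Suppose first that $\bar f=\lambda\varepsilon+\mu\bar\kappa$ for some scalars $\lambda,\mu$. Let $K_2$ be spanned by $\kappa$ and $x_3-f+\mu\kappa$, and let $\eta_1,\eta_2$ be the corresponding skew forms on~$V$. Their kernels contain $e_3$ and $e_1+\lambda e_3$ respectively. So $C$ is isotropic for both. Since $\dim V/C=3$, there is $e\notin C$ with $\eta_1(e_1,e)=\eta_2(e_3,e)=0$. Then $C+\langle e\rangle$ is isotropic for both forms. Choose a new basis of $V$ whose first three vectors span this subspace. In the new coordinates $K_2$ does not involve $u$ or $\theta$. Also $K$ does not involve $\alpha,\beta$, because its projection to $V$ is~$C$. So Lemma~\ref{lem:line} applies.

We may therefore assume that
\begin{equation}\label{eq:nondeg}
\bar f\notin\langle\bar\kappa,\varepsilon\rangle .
\end{equation}
We divide $X_K$ into four strata, each open in the union of itself and the later ones.

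\smallskip\noindent\emph{The stratum $s\ne0$.} Set $s=1$. The equation $\kappa=0$ defines an affine space $\Af^5$ in the coordinates $t,x_1,x_2,y_1,y_2,u_3$. By~\eqref{eq:X}, $w_3$ is a polynomial in these coordinates. Hence so are $x_3=f$, $y_3=g$ and~$l$. The last equation reads $u_2=tu_1+x_2y_3-x_3y_2+l$, and $u_1$ is free. The stratum is~$\Af^6$.

\smallskip
When $s=0$ and $\xi\ne0$, the equations of $X$ say that $\xi$ represents a two-dimensional subspace $U\subset V$ and that $\theta|_U=0$. The last two equations from~\eqref{eq:normal-form} prescribe $w_3$ and $w_1$, that is, $\theta|_C$, as a linear function of~$\xi$.

\smallskip\noindent\emph{The stratum $s=0$, $\xi'\ne0$.} Here $U\cap C=0$, so the possible $\theta$ for a given $\xi$ form an affine line. It remains to pave the set of possible~$U$.

The open subset $\xi'\ne0$ of $\Gr(2,V)$ is a vector bundle over $\Gr(2,V')=\P^2$. Its fiber over $U'$ consists of the pairs $(\ba,\bb)\in U'\oplus U'$; the coordinate $u_2$ is determined by them. The first two equations from~\eqref{eq:normal-form} are affine-linear on this fiber, with linear parts
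\[
\bar\kappa(\ba)\qquad\text{and}\qquad\varepsilon(\bb)-\bar f(\ba).
\]
A linear relation involving the second of these forces $U'=\ker\varepsilon$ and $\bar f\in\langle\bar\kappa,\varepsilon\rangle$, contrary to~\eqref{eq:nondeg}. So they are independent except at the single point $U'=\ker\bar\kappa$. We obtain an affine bundle over the complement of this point in~$\P^2$. Over the point itself we obtain an affine space or the empty set. The stratum is paved.

\smallskip\noindent\emph{The stratum $s=0$, $\xi'=0$, $\ba\ne0$.} The equation $\xi\wedge\xi=0$ gives $\bb=\lambda\ba$ with $\lambda\in\Af^1$, and then
\[
\xi=(e_1+\lambda e_3)\wedge(\ba-u_2e_3).
\]
The first two equations become $\bar\kappa(\ba)=0$ and $(\lambda\varepsilon-\bar f)(\ba)=0$. By~\eqref{eq:nondeg} they are independent for every~$\lambda$. So $[\ba]$ is determined by $\lambda$, and we may normalize $\ba$ to be a nowhere vanishing polynomial function of~$\lambda$.

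Now $y_3=g$ determines $w_3$, the condition $\theta(e_1+\lambda e_3)=0$ determines $w_1$, and $u_2=w_1+l$ determines~$u_2$. The only remaining condition is $\theta(\ba)=u_2w_3$. It is an affine-linear equation on $\theta|_{V'}$ with nonzero linear part. The stratum is an affine bundle of rank~2 over~$\Af^1$.

\smallskip\noindent\emph{The stratum $s=0$, $\xi'=0$, $\ba=0$.} All coordinates in $S^-$ other than $w_3$ vanish. So $y_3=g$ is a nonzero constant times~$w_3$. The equation $t\beta=w\cdot y$ gives $w_3y_3=0$, whence $w_3=0$. The stratum is thus the quadric $X_K\cap Q$, which is paved.
\end{proof}

The tenfold $X$ is paved by Schubert cells. Together with Propositions~\ref{prop:very-special}, \ref{prop:codim3} and~\ref{prop:codim4}, this proves Theorem~\ref{thm:paving}(1).

\section{Linear sections of codimension 5}\label{s:codim5}

\subsection{A necessary condition}

\begin{lemma}\label{lem:one-point}
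Suppose that a smooth section $X_K$ of codimension~$5$ has an open subset isomorphic to~$\Af^5$. Then there is a six-dimensional subspace $K'\supset K$ such that $X^\vee_{K'}$ is supported at one point.
\end{lemma}

\begin{proof}
The complement of $\Af^5$ is a divisor whose components freely generate $\Pic(X_K)=\ZZ h$. Since $X_K$ is linearly normal, this complement is a hyperplane section $X_{K'}$. The fundamental class splits the localization triangle, so $\bM(X_K)\cong\bM(X_{K'})\oplus\bL^5$.

The scheme $X^\vee_{K'}$ is finite, because it misses the hyperplane $\P(K)$. Applying Theorem~\ref{thm:motive} to $K$ and to $K'$, we obtain
\[
\ZZ\cong\CH_2(X_K)\cong\CH_2(X_{K'})\cong\CH_0(X^\vee_{K'}).\qedhere
\]
\end{proof}

Let $Z_e\subset\Gr(6,\SS^\vee)$ be the constructible set of those $K'$ for which $X^\vee_{K'}$ is supported at one point and has embedding dimension~$e$. These schemes have length~12. We show that a general $K\in\Gr(5,\SS^\vee)$ lies in no member of any $Z_e$.

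\subsection{Embedding dimension at least 3}

\begin{lemma}\label{lem:e3}
The set $Z_e$ is empty for $e\ge4$, and $\dim Z_3\le49$. In particular, a general $K$ lies in no member of these sets.
\end{lemma}

\begin{proof}
Move the point to $[s]\in X^\vee$ and put $\bar K=K'/s\subset\wedge^2V^\vee\oplus V$. The tangent space of $X^\vee$ at $[s]$ is $\wedge^2V^\vee$, so $K_0=\bar K\cap\wedge^2V^\vee$ has dimension~$e$. An element of $K_0$ of rank~2 would lift to a second point of $X^\vee_{K'}$. Hence $e\le3$. For the same reason $\bar K$ contains no $(\eta,c)$ with $c\ne0$ and $c\con\eta=0$.

Let $e=3$. Then $\bar K$ is determined by the net $K_0$, by its two-dimensional image $C\subset V$, and by a map $A\in\Hom(C,\wedge^2V^\vee/K_0)$. These depend on 21, 6 and 14 parameters.

The kernels of the elements of $K_0$ sweep out the surface $\Sigma\subset\P(V)$ of squares from the proof of Proposition~\ref{prop:very-special}. It contains no lines. For $c\notin\Sigma$, the space $c\con K_0$ is a hyperplane in $c^\perp\subset V^\vee$. The quotients
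\[
\wedge^2V^\vee\big/\big(K_0+\{\eta:c\con\eta=0\}\big)
\]
therefore form a globally generated line bundle $\mathcal M$ on $\P(C)\setminus\Sigma$. The map $A$ defines a section of $\mathcal M(1)$, and by the first paragraph this section has no zeros.

If $\P(C)$ missed $\Sigma$, then $\mathcal M(1)$ would have positive degree on $\P^1$, which is impossible. So $\P(C)$ meets $\Sigma$, and $C$ depends on only 5 parameters.

Fix $K_0$, $C$ and a point $c\in\P(C)\setminus\Sigma$. Take $\ell\in C^\vee\setminus0$ with $\ell(c)=0$, and take $\eta$ nonzero in the fiber $\mathcal M_c$. The section defined by $A=\ell\otimes\eta$ has a simple zero at~$c$. Hence the sections defined by all $A$ in some nonempty open set have zeros. The admissible $A$ thus depend on at most 13 parameters.

Adding 10 parameters for the point, we get $\dim Z_3\le10+21+5+13=49$. The hyperplanes in members of $Z_3$ form a family of dimension at most~54, while $\dim\Gr(5,\SS^\vee)=55$.
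\end{proof}

\subsection{Embedding dimension at most 2}

\begin{lemma}\label{lem:e2}
For $e\le2$, a general $K$ lies in no member of $Z_e$.
\end{lemma}

\begin{proof}
Suppose the contrary. Then there is a smooth irreducible locally closed subset $Z\subset Z_e$ such that the variety of flags $K\subset K'$ with $K'\in Z$ dominates $\Gr(5,\SS^\vee)$. The schemes $X^\vee_{K'}$ form a finite flat family over~$Z$. After shrinking $Z$, we may assume that their supports form a section, and that the powers of the ideal of this section are subbundles of the sheaf of algebras of the family.

Choose a general flag $K\subset K'$. The projection to $\Gr(5,\SS^\vee)$ is smooth at this flag, and $\P(K)\cap X^\vee=\varnothing$. Let $\Gamma=X^\vee_{K'}=\Spec R$, and let $\fm\subset R$ be the maximal ideal. Put $G=\SS^\vee/K'$, so that $\dim G=10$. Let $T\subset K'^\vee\otimes G$ be the tangent space of $Z$, and let $\ell_0\in K'^\vee$ be the equation of $K$. Smoothness of the projection shows that $T$ surjects onto $K^\vee\otimes G$, that is,
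\begin{equation}\label{eq:filling}
K'^\vee\otimes G=T+\ell_0\otimes G .
\end{equation}

The scheme $\Gamma$ is the zero locus of a regular section of $G\otimes\cO(1)$ on $X^\vee$. Trivializing $\cO(1)|_\Gamma$ by $\ell_0$, we identify its normal module $\cN=\Hom(I_\Gamma,R)$ with $R\otimes G$. The first-order deformation of $\Gamma$ in the direction $\ell\otimes g$ is, up to a common sign, $(\ell/\ell_0)\otimes g$.

\smallskip\noindent\emph{Step 1: a quotient module $\bar\cN$ of $\cN$ in which $T$ maps to zero has dimension at most~$10$.}
This is Mather's argument. By~\eqref{eq:filling}, the image of $1\otimes G$ in $\bar\cN$ is stable under multiplication by all the functions $\ell/\ell_0$. These functions generate the algebra $R$, so the image is a submodule. It also generates $\bar\cN$. Hence it equals $\bar\cN$, and $\dim\bar\cN\le\dim G=10$.

\smallskip\noindent\emph{Step 2: there is such a quotient of dimension at least~$11$.}
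Since $e\le2$, we can choose local coordinates $z_1,\dots,z_{10}$ on $X^\vee$ with $z_3,\dots,z_{10}\in I_\Gamma$. Then $R=\Bbbk[z_1,z_2]/I'$, and restriction gives a surjection of $R$-modules
\[
\cN\longrightarrow\cN':=\Hom(I',R)\cong\Ext^1_{\Bbbk[z_1,z_2]}(R,R).
\]
The Koszul complex describes $\cN'$ as the space of pairs $(A_1,A_2)$ of $\Bbbk$-linear endomorphisms of $R$ satisfying
\[
[A_1,z_2]+[z_1,A_2]=0,
\]
modulo the pairs $([B,z_1],[B,z_2])$. The algebra $R$ acts by left multiplication. The class of a deformation of $\Gamma$ is given by the derivatives of the operators of multiplication by $z_1$ and $z_2$.

The Koszul complex is self-dual under the trace pairing. Its Euler characteristic is zero, and its zeroth cohomology is $R$. It follows that $\dim\cN'=24$ and that
\[
\omega\big((A_1,A_2),(B_1,B_2)\big)=\tr(A_1B_2-A_2B_1)
\]
is a symplectic form on $\cN'$.

Let $\cN_0$ consist of the classes of pairs such that $A_i(\fm^j)\subset\fm^{j+1}$ for $i=1,2$ and all $j\ge0$. Let $\cN_1$ be spanned by the classes of $(1,0)$ and $(0,1)$. Then $\cN_0$ is isotropic and orthogonal to $\cN_1$. The form $\omega$ is nondegenerate on $\cN_1$, because $\tr(1)=12\ne0$. Hence $\dim\cN_0\le11$.

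The subspace $\cN_0+\cN_1$ is a submodule, since $\cN_0$ is one and $\fm\cN_1\subset\cN_0$. It contains the image of $T$. Indeed, trivialize the algebras of the family over $Z$ locally, compatibly with their $\fm$-adic filtrations. Multiplication by $z_i$ is then everywhere the sum of a scalar and an operator that raises the filtration, and so is its derivative. The quotient $\bar\cN=\cN'/(\cN_0+\cN_1)$ has dimension at least $24-13=11$.

\smallskip
The two steps contradict each other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:paving}(2)}

By Lemmas~\ref{lem:one-point}, \ref{lem:e3} and~\ref{lem:e2}, a general section of codimension~5 has no open subset isomorphic to $\Af^5$.

To construct a paved section, consider a principal $\SL_2\subset\Spin(10)$. Its weights on $\SS^\vee$ are the sixteen sums $\pm4\pm3\pm2\pm1$, so
\[
\SS^\vee\cong\Sym^{10}\Bbbk^2\oplus\Sym^4\Bbbk^2 .
\]
Let $K$ be the second summand. If $X^\vee_K$ were nonempty, it would contain a point fixed by a Borel subgroup of $\SL_2$. But a principal unipotent element has only one fixed point on $X^\vee$. This point is the highest weight line, which lies in the first summand. So $X^\vee_K$ is empty, and $X_K$ is smooth by~(K1). A maximal torus of $\SL_2$ has finitely many fixed points on $X_K\subset\P(\Sym^{10}\Bbbk^2)$. Hence $X_K$ is paved by Lemma~\ref{lem:degeneration}.
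\qed

\end{document}
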